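# A Short Proof of Kostant's Theorem on Dirac Cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a reductive subalgebra $\mathfrak r$ of any rank in a complex semisimple Lie algebra $\mathfrak g$, Kostant produced highest weight modules with nonzero cohomology for the cubic Dirac operator. He deduced that the associated homomorphism $Z(\mathfrak g)\to Z(\mathfrak r)$ is restriction of invariant polynomials. We give a short, self-contained proof of both results. One Clifford algebra identity shows that a highest weight vector tensored with a vacuum spinor is a cocycle. The same identity, applied to the dual module and the opposite Borel subalgebra, shows that this cocycle is not a coboundary.

## 0. Introduction

**0.1.** Throughout, $\mathfrak g$ is a complex semisimple Lie algebra carrying a nondegenerate invariant symmetric bilinear form $(x,y)$. We fix a subalgebra $\mathfrak r$, reductive in $\mathfrak g$, on which the form is nondegenerate. Put $\mathfrak p=\mathfrak r^\perp$, write $C(\mathfrak p)$ for its Clifford algebra, and set
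$$\mathcal A=U(\mathfrak g)\otimes C(\mathfrak p).$$
There is a diagonal homomorphism $\zeta:U(\mathfrak r)\to\mathcal A$. Kostant's cubic Dirac operator [K1] is an odd element $\square$ of the centralizer $\mathcal A^{\mathfrak r}$ of $\zeta(\mathfrak r)$. Formulas for both are given in §1.1. If $V$ is a $\mathfrak g$-module and $S$ a $C(\mathfrak p)$-module, then $\square$ acts on $V\otimes S$, and the Dirac cohomology is
$$H_D(V\otimes S)=\operatorname{Ker}\square/(\operatorname{Ker}\square\cap\operatorname{Im}\square).$$

For a subspace $\mathfrak s\subset\mathfrak g$ write $\mathfrak s_{\mathfrak r}=\mathfrak s\cap\mathfrak r$ and $\mathfrak s_{\mathfrak p}=\mathfrak s\cap\mathfrak p$. Call a triangular decomposition $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ *adapted* if $\mathfrak n^-_{\mathfrak r}\oplus\mathfrak h_{\mathfrak r}\oplus\mathfrak n_{\mathfrak r}$ is a triangular decomposition of $\mathfrak r$. Such decompositions exist (§1.2), and those used in [K2] are adapted. Fix one, and let $\rho$ be half the sum of the positive roots. Let $u\in C(\mathfrak p)$ be the product of the elements of a basis of $\mathfrak n_{\mathfrak p}$, and put $L=C(\mathfrak p)u$.

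We prove the following two theorems of Kostant [K2, Theorems 0.1 and 0.2].

**Theorem 0.1.** *Let $V$ be a highest weight module, irreducible or not, generated by a highest weight vector $w_\lambda$ of weight $\lambda$. Suppose that $(\lambda+\rho)|\mathfrak h_{\mathfrak p}=0$. Then the space $w_\lambda\otimes C(\mathfrak h_{\mathfrak p})u$, which has dimension $2^{\dim\mathfrak h_{\mathfrak p}}$, lies in $\operatorname{Ker}\square$ and injects into $H_D(V\otimes L)$.*

Let $Z(\mathfrak g)$ and $Z(\mathfrak r)$ be the centers of the enveloping algebras, and let
$$HC_{\mathfrak g}:Z(\mathfrak g)\to S(\mathfrak h)^{W_{\mathfrak g}},\qquad HC_{\mathfrak r}:Z(\mathfrak r)\to S(\mathfrak h_{\mathfrak r})^{W_{\mathfrak r}}$$
be the Harish-Chandra isomorphisms. Let $\phi:S(\mathfrak h)\to S(\mathfrak h_{\mathfrak r})$ be induced by the orthogonal projection $\mathfrak h\to\mathfrak h_{\mathfrak r}$.

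**Theorem 0.2.** *For each $p\in Z(\mathfrak g)$ there is exactly one $\eta(p)\in Z(\mathfrak r)$ such that*
$$p\otimes1-\zeta(\eta(p))=\square\,\omega+\omega\,\square\tag{0.1}$$
*for some odd $\omega\in\mathcal A^{\mathfrak r}$. The map $\eta$ is the algebra homomorphism determined by*
$$HC_{\mathfrak r}\circ\eta=\phi\circ HC_{\mathfrak g}.\tag{0.2}$$

**0.2.** Huang and Pandžić [HP] proved Theorem 0.2 for symmetric pairs, thereby settling a conjecture of Vogan. Kostant noticed that their construction of $\eta$ works in general, and he derived (0.2) from Theorem 0.1.

The work lies in Theorem 0.1. When $\mathfrak r$ has full rank, a weight argument suffices; see [AA] and, for Levi subalgebras, [HPR]. In general $\square$ commutes with $\mathfrak h_{\mathfrak r}$ but not with $\mathfrak h$, and the top $\mathfrak h_{\mathfrak r}$-weight space is too large. Kostant therefore introduces an auxiliary parabolic subalgebra and analyzes the terms of the cubic element case by case [K2, §2]. He then constructs a $\square$-stable complement to his cocycles, using two successive weight decompositions [K2, §3]. An affine analogue is proved along parallel lines in [KMP, §7].

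Alekseev and Meinrenken [AM2] and Kumar [Ku] reach Theorem 0.2 by another route, which covers all quadratic Lie algebras but does not pass through Theorem 0.1. It requires the quantization map of the Weil algebra and its identification with the Duflo map. It also requires either a noncommutative Chern–Weil theorem or an induction theorem in equivariant cohomology.

Our proof rests on two observations.

1. The quadratic element $\nu(x)\in C(\mathfrak p)$ that gives the spin action of $x\in\mathfrak r$ makes sense for all $x\in\mathfrak g$. The whole Borel subalgebra of $\mathfrak g$ then acts by scalars on a vacuum spinor. This evaluates the cubic term with no case distinctions (Lemma 2.1).
2. To see that a cocycle is not a coboundary, it suffices to pair it nontrivially with a cocycle in the dual module. The formula that produces the first cocycle also produces the second (§3), so no stable complement is needed.

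Beyond basic structure theory, we use only the Poincaré–Birkhoff–Witt theorem and the Harish-Chandra isomorphism. The formula for $\square^2$ is not needed.

**0.3.** Much of the framework is due to others. The cocycles, formula (2.3), and the passage from Theorem 0.1 to (0.2) are Kostant's. The expression (1.2) for the cubic term is standard, and for $x\in\mathfrak r$ formula (2.1) is the classical computation of the highest weight of the spin module. A related calculation is the Harish-Chandra projection of the Dirac operator of $\mathfrak g$ in [AM2, §7] and [M]. Adjointness of Dirac operators for Hermitian forms goes back to [P]; here we use the linear dual and need no positivity.

The Appendix proves that $\eta$ exists, and is included so that nothing is assumed. It is the Koszul argument of [HP], preceded by a Weil algebra argument taken from [AM1] and [AM2] (see also [Ku] and [Pr]).

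## 1. Preliminaries

**1.1.** The Clifford relation is $yz+zy=2(y,z)$, and brackets in $C(\mathfrak p)$ and $\mathcal A$ are supercommutators. Under the usual identification of $C(\mathfrak p)$ with $\wedge\mathfrak p$ one has $[y,\cdot\,]=2\iota(y)$ for $y\in\mathfrak p$, where $\iota(y)$ is contraction. We write $x_{\mathfrak p}$ for the $\mathfrak p$-component of $x\in\mathfrak g$.

Let $\{z_i\}$ be an orthonormal basis of $\mathfrak p$. For every $x\in\mathfrak g$ define
$$\nu(x)=-\tfrac14\sum_{j,k}([x,z_j],z_k)\,z_jz_k=\tfrac14\sum_j[x,z_j]_{\mathfrak p}\,z_j.\tag{1.1}$$
Kostant's cubic element is
$$v=-\tfrac1{12}\sum_{i,j,k}([z_i,z_j],z_k)\,z_iz_jz_k=\tfrac13\sum_i z_i\,\nu(z_i).\tag{1.2}$$
The coefficients are alternating, so only terms with distinct indices occur. Contracting with $y\in\mathfrak p$ gives
$$[\nu(x),y]=[x,y]_{\mathfrak p},\qquad [v,y]=2\nu(y).\tag{1.3}$$
The diagonal map and the cubic Dirac operator are
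$$\zeta(x)=x\otimes1+1\otimes\nu(x)\quad(x\in\mathfrak r),\qquad \square=\sum_i z_i\otimes z_i+1\otimes v.\tag{1.4}$$
By (1.3), commutation with $\zeta(x)$ is the adjoint action of $x$ on $\mathcal A$. Since $\square$ is built from the bracket and the form, it lies in $\mathcal A^{\mathfrak r}$. In the single sums in (1.1), (1.2) and (1.4), the two copies of the orthonormal basis may be replaced by any pair of dual bases.

**1.2.** To obtain an adapted decomposition, extend a Cartan subalgebra $\mathfrak h_{\mathfrak r}$ of $\mathfrak r$ to a Cartan subalgebra $\mathfrak h$ of $\mathfrak g$. Take a real basis of $\mathfrak h$ that begins with a real basis of $\mathfrak h_{\mathfrak r}$, and order the roots lexicographically by their real parts on this basis. Each $\mathfrak h_{\mathfrak r}$-weight space of $\mathfrak g$ with nonzero weight then lies wholly in $\mathfrak n$ or wholly in $\mathfrak n^-$, so the decomposition is adapted.

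Now consider any adapted decomposition, and put $\mathfrak b=\mathfrak h+\mathfrak n$. The operator equal to $-1,0,1$ on $\mathfrak n^-,\mathfrak h,\mathfrak n$ is skew and preserves $\mathfrak r$, so it preserves $\mathfrak p$. Hence
$$\mathfrak p=\mathfrak n^-_{\mathfrak p}\oplus\mathfrak h_{\mathfrak p}\oplus\mathfrak n_{\mathfrak p},$$
and each of $\mathfrak n^-,\mathfrak h,\mathfrak n$ is the sum of its intersections with $\mathfrak r$ and $\mathfrak p$. Choose dual bases $\{e_a\}$ of $\mathfrak n_{\mathfrak p}$ and $\{f_a\}$ of $\mathfrak n^-_{\mathfrak p}$, and an orthonormal basis $\{h_i\}$ of $\mathfrak h_{\mathfrak p}$. The basis $\{e_a,h_i,f_a\}$ of $\mathfrak p$ is dual to $\{f_a,h_i,e_a\}$.

Linear forms on $\mathfrak h_{\mathfrak r}$ are extended to $\mathfrak h$ by zero on $\mathfrak h_{\mathfrak p}$. This applies in particular to $\rho_{\mathfrak r}$, half the sum of the positive roots of $\mathfrak r$. For $\mu\in\mathfrak h^*$ let $t_\mu\in\mathfrak h$ be the dual vector, and put
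$$y_\mu=(t_\mu)_{\mathfrak p}=\sum_i\mu(h_i)h_i.$$

The sum $\sum[e,f]$ over dual bases of $\mathfrak n$ and $\mathfrak n^-$ does not depend on the bases, and root vectors show that it equals $2t_\rho$. The corresponding sum for $\mathfrak r$ is $2t_{\rho_{\mathfrak r}}\in\mathfrak h_{\mathfrak r}$. Subtracting, we get
$$t:=\tfrac12\sum_a[e_a,f_a]=t_{\rho-\rho_{\mathfrak r}}\in\mathfrak h,\qquad t_{\mathfrak p}=y_\rho.\tag{1.5}$$

## 2. Dirac cocycles

**2.1.** The following lemma contains the only computation needed for Theorem 0.1.

**Lemma 2.1.** *Let $s$ be a vector in a $C(\mathfrak p)$-module with $\mathfrak n_{\mathfrak p}s=0$. Then*
$$\nu(x)s=(x,t)\,s\quad\text{for all }x\in\mathfrak b,\tag{2.1}$$
$$v\,s=y_\rho\,s.\tag{2.2}$$

**Proof.** By (1.1),
$$4\nu(x)=\sum_a[x,e_a]_{\mathfrak p}f_a+\sum_i[x,h_i]_{\mathfrak p}h_i+\sum_a[x,f_a]_{\mathfrak p}e_a.$$
The last sum kills $s$. Since $[\mathfrak b,\mathfrak b]=\mathfrak n$, the left factors in the first two sums lie in $\mathfrak n_{\mathfrak p}$. For $e\in\mathfrak n_{\mathfrak p}$ and $z\in\mathfrak p$ the Clifford relation gives $ezs=2(e,z)s$. As $\mathfrak n\perp\mathfrak h$, the middle sum also kills $s$, and
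$$4\nu(x)s=2\sum_a([x,e_a],f_a)\,s=4(x,t)\,s.$$
This is (2.1). Next, by (1.2),
$$3v=\sum_a f_a\nu(e_a)+\sum_i h_i\nu(h_i)+\sum_a e_a\nu(f_a).$$
By (2.1), the first sum kills $s$ and the second sends it to $t_{\mathfrak p}s$. By (1.3),
$$e_a\nu(f_a)s=[e_a,\nu(f_a)]s=[e_a,f_a]_{\mathfrak p}\,s,$$
so the third sum sends $s$ to $2t_{\mathfrak p}s$. Thus $vs=t_{\mathfrak p}s=y_\rho s$. QED

**Proposition 2.2.** *Let $s$ be as in Lemma 2.1, and let $w$ be a vector of weight $\lambda$ in a $\mathfrak g$-module, with $\mathfrak nw=0$. Then*
$$\square(w\otimes s)=w\otimes y_{\lambda+\rho}\,s.\tag{2.3}$$
*Moreover, $w\otimes s$ is killed by $\zeta(\mathfrak n_{\mathfrak r})$ and has weight $(\lambda+\rho-\rho_{\mathfrak r})|\mathfrak h_{\mathfrak r}$ under $\zeta(\mathfrak h_{\mathfrak r})$.*

**Proof.** In
$$\square=\sum_a(e_a\otimes f_a+f_a\otimes e_a)+\sum_i h_i\otimes h_i+1\otimes v,$$
the first sum kills $w\otimes s$. The second sends it to $w\otimes y_\lambda s$, and the last term sends it to $w\otimes y_\rho s$ by (2.2). The statement about $\zeta$ follows from (2.1) and (1.5). QED

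## 3. Non-vanishing by duality

**3.1.** Let $V$ be a $\mathfrak g$-module and $S$ a $C(\mathfrak p)$-module. Their full linear duals are modules of the same kinds, with
$$\langle xw^*,w\rangle=-\langle w^*,xw\rangle\quad(x\in\mathfrak g),\qquad \langle zs^*,s\rangle=\langle s^*,zs\rangle\quad(z\in\mathfrak p).$$
With these actions, each $z_i\otimes z_i$ is skew for the pairing of $V^*\otimes S^*$ with $V\otimes S$. So is $1\otimes v$, because $z_kz_jz_i=-z_iz_jz_k$ for distinct indices. Therefore
$$\langle\square\psi^*,\psi\rangle=-\langle\psi^*,\square\psi\rangle\qquad(\psi^*\in V^*\otimes S^*,\ \psi\in V\otimes S).\tag{3.1}$$

**3.2. Proof of Theorem 0.1.** Multiplication is a linear isomorphism
$$\wedge\mathfrak n^-_{\mathfrak p}\otimes C(\mathfrak h_{\mathfrak p})\otimes\wedge\mathfrak n_{\mathfrak p}\to C(\mathfrak p).$$
Hence $C(\mathfrak h_{\mathfrak p})u$ has the stated dimension and meets $\mathfrak n^-_{\mathfrak p}L$ only in $0$.

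Take $0\ne s\in C(\mathfrak h_{\mathfrak p})u$. Since $\mathfrak n_{\mathfrak p}$ kills $u$ and anticommutes with $\mathfrak h_{\mathfrak p}$, it kills $s$. By hypothesis $y_{\lambda+\rho}=0$, so (2.3) gives $\square(w_\lambda\otimes s)=0$.

Choose $s^*\in L^*$ vanishing on $\mathfrak n^-_{\mathfrak p}L$, with $\langle s^*,s\rangle=1$. Using $V=\mathbb Cw_\lambda\oplus\mathfrak n^-V$, choose $w^*\in V^*$ vanishing on $\mathfrak n^-V$, with $\langle w^*,w_\lambda\rangle=1$. Then $\mathfrak n^-_{\mathfrak p}s^*=0$, $\mathfrak n^-w^*=0$, and $w^*$ has weight $-\lambda$.

Interchanging $\mathfrak n$ and $\mathfrak n^-$ gives another adapted decomposition, in which $\rho$ is replaced by $-\rho$. The element $\square$ does not depend on the decomposition. So (2.3) applies again and gives
$$\square(w^*\otimes s^*)=w^*\otimes y_{-\lambda-\rho}\,s^*=0.$$
By (3.1), the functional $w^*\otimes s^*$ vanishes on $\operatorname{Im}\square$. It takes the value $1$ on $w_\lambda\otimes s$. Hence $w_\lambda\otimes s\notin\operatorname{Im}\square$. QED

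**Remark 3.1.** Although we do not need this, Theorem 0.1 covers every Borel subalgebra $\mathfrak b$ that contains a Borel subalgebra $\mathfrak h_{\mathfrak r}+\mathfrak n_{\mathfrak r}$ of $\mathfrak r$. The statement depends only on $\mathfrak b$, because $\lambda$ and $\rho$ are characters of $\mathfrak b$ and $C(\mathfrak h_{\mathfrak p})u=C(\mathfrak b_{\mathfrak p})u$. So it is enough to place $\mathfrak b$ in an adapted decomposition.

The algebraic hull $R$ of $\mathfrak r$ in the adjoint group is reductive, and the hull $T$ of $\mathfrak h_{\mathfrak r}$ is a maximal torus of $R$. Take a compact form of $R$ containing that of $T$, and enlarge it to a compact form of the adjoint group, with conjugation $\theta$. Then $\theta\mathfrak b$ is opposite to $\mathfrak b$ and contains $\theta(\operatorname{Lie}T+\mathfrak n_{\mathfrak r})\supset\mathfrak h_{\mathfrak r}+\mathfrak n^-_{\mathfrak r}$. The decomposition defined by $\mathfrak b$ and $\theta\mathfrak b$ is therefore adapted.

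## 4. Consequences of Theorem 0.1

**4.1.** Recall that $p\in Z(\mathfrak g)$ acts by the scalar $HC_{\mathfrak g}(p)(\lambda+\rho)$ on any vector of weight $\lambda$ killed by $\mathfrak n$. The same holds for $\mathfrak r$, with $\rho_{\mathfrak r}$ in place of $\rho$.

**Proposition 4.1.** *Let $p\in Z(\mathfrak g)$ and $q\in Z(\mathfrak r)$. If $p\otimes1-\zeta(q)\in\square\mathcal A+\mathcal A\square$, then $HC_{\mathfrak r}(q)=\phi(HC_{\mathfrak g}(p))$.*

**Proof.** Take any $\mu\in\mathfrak h_{\mathfrak r}^*$, extended by zero on $\mathfrak h_{\mathfrak p}$, and put $\lambda=\mu-\rho$. Let $V$ be a highest weight module of highest weight $\lambda$, and let $\psi=w_\lambda\otimes u$. By Proposition 2.2,
$$(p\otimes1-\zeta(q))\psi=\big(HC_{\mathfrak g}(p)(\mu)-HC_{\mathfrak r}(q)(\mu)\big)\psi.$$
The left side lies in $\operatorname{Im}\square$, because $\square\psi=0$. By Theorem 0.1, $\psi\notin\operatorname{Im}\square$, so the scalar on the right is zero. Finally, $HC_{\mathfrak g}(p)(\mu)=\phi(HC_{\mathfrak g}(p))(\mu)$, and $\mu$ was arbitrary. QED

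**Proof of Theorem 0.2.** The element $p\otimes1$ is even and central in $\mathcal A$. By Proposition A.2 below, it equals $\zeta(q)+\square\omega+\omega\square$ for some $q\in Z(\mathfrak r)$ and some odd $\omega\in\mathcal A^{\mathfrak r}$. Proposition 4.1 shows that $q$ is unique and is given by (0.2). In particular $\eta$ is an algebra homomorphism. QED

**Corollary 4.2.** *Let $V$ be any $\mathfrak g$-module and $S$ any $C(\mathfrak p)$-module. For $p\in Z(\mathfrak g)$, the elements $p\otimes1$ and $\zeta(\eta(p))$ induce the same operator on $H_D(V\otimes S)$. If $V$ has infinitesimal character $\chi$, this operator is the scalar $\chi(p)$.*

**Proof.** Both elements commute with $\square$, and by (0.1) their difference maps $\operatorname{Ker}\square$ into $\operatorname{Im}\square$. QED

**Remark 4.3.** For a compact homogeneous space, Kostant's formula $H^*(G/R,\mathbb C)\cong\operatorname{Tor}^{Z(\mathfrak g)}_*(\mathbb C,Z(\mathfrak r))$ [K2, Theorem 0.3] is Cartan's theorem [C] rewritten by means of (0.2). That step is unchanged.

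## Appendix

**A.1.** Put $da=[\square,a]$. This operator preserves $\mathcal A^{\mathfrak r}$ and kills $\zeta(Z(\mathfrak r))$.

**Lemma A.1.** *One has $d^2=0$ on $\mathcal A^{\mathfrak r}$.*

**Proof.** Apply §1.1 to the pair $(\mathfrak g,0)$. This gives $\nu_{\mathfrak g}$, $v_{\mathfrak g}$ and an element $\square_{\mathfrak g}$ of the algebra $\mathcal W=U(\mathfrak g)\otimes C(\mathfrak g)$, which contains $\mathcal A$. For $x\in\mathfrak g$ put $\hat x=x\otimes1+1\otimes\nu_{\mathfrak g}(x)$. By (1.3) and the $\mathfrak g$-invariance of $\square_{\mathfrak g}$,
$$[\square_{\mathfrak g},1\otimes x]=2\hat x,\qquad[\square_{\mathfrak g},\hat x]=0.$$
Thus $\square_{\mathfrak g}^2$ commutes with all $1\otimes x$ and all $\hat x$. These elements generate $\mathcal W$, so $\square_{\mathfrak g}^2$ is central.

Now expand $v_{\mathfrak g}$ using $\{z_i\}$ together with an orthonormal basis $\{x_j\}$ of $\mathfrak r$. The terms with exactly two factors in $\mathfrak r$ vanish, since $[\mathfrak r,\mathfrak r]\perp\mathfrak p$. Those with exactly one add up to $\sum_jx_j\nu(x_j)$. Hence
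$$\square_{\mathfrak g}=\square+\sum_j(1\otimes x_j)\,\zeta(x_j)+1\otimes c\qquad\text{with }c\in C(\mathfrak r).$$
An element $a\in\mathcal A^{\mathfrak r}$ commutes with $\zeta(\mathfrak r)$ and supercommutes with $1\otimes C(\mathfrak r)$. So $da=[\square_{\mathfrak g},a]$, and $d^2a=[\square_{\mathfrak g}^2,a]=0$. QED

**Proposition A.2.** *Every even $a\in\mathcal A^{\mathfrak r}$ with $da=0$ has the form $\zeta(q)+d\omega$, with $q\in Z(\mathfrak r)$ and $\omega\in\mathcal A^{\mathfrak r}$ odd.*

**Proof.** Filter $\mathcal A$ by $\mathcal A_n=U_n(\mathfrak g)\otimes C(\mathfrak p)$, with $\mathcal A_{-1}=0$. The associated graded space is $S(\mathfrak g)\otimes\wedge\mathfrak p$. The operator $d$ raises the filtration by one and induces $2\delta$, where
$$\delta=\sum_iz_i\otimes\iota(z_i).$$
Let $\partial_i$ be the derivation of $S(\mathfrak g)$ extending $x\mapsto(z_i,x)$, and put $\kappa=\sum_i\partial_i\otimes(z_i\wedge\cdot\,)$. Both $\delta$ and $\kappa$ commute with $\mathfrak r$ and preserve the total $\mathfrak p$-degree, which is $j+k$ on $S(\mathfrak r)S^j(\mathfrak p)\otimes\wedge^k\mathfrak p$. The operator $\delta\kappa+\kappa\delta$ is multiplication by this degree.

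We argue by induction on $n$, where $a\in\mathcal A_n$. The symbol $\sigma\in S^n(\mathfrak g)\otimes\wedge\mathfrak p$ of $a$ is even, $\mathfrak r$-invariant and killed by $\delta$. The same is true of its component $\sigma_m$ of each $\mathfrak p$-degree $m$. Thus
$$\sigma=\sigma_0+2\delta\beta,\qquad\text{where }\sigma_0\in S^n(\mathfrak r)^{\mathfrak r}\otimes1\ \text{ and }\ \beta=\sum_{m>0}\frac{\kappa\sigma_m}{2m}.$$
Symmetrization is $\mathfrak r$-equivariant. It therefore lifts $\sigma_0$ to some $q\in Z(\mathfrak r)$, and $\beta$ to some odd invariant $\omega\in\mathcal A_{n-1}$. Since $\zeta(q)$ has symbol $\sigma_0$, the element $a-\zeta(q)-d\omega$ lies in $\mathcal A_{n-1}$. It is even and invariant, and $d$ kills it by Lemma A.1. The induction hypothesis applies to it. QED
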